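# Risk bounds for deep neural networks near their initialization using a Gaussian prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deep networks whose weight matrices have bounded spectral norms and lie within Frobenius distance $R$ of arbitrary reference matrices. Beyond one hidden layer, the known sample complexity bounds for this class grow linearly with the width. We bound the estimation error in a PAC-Bayes inequality by placing a Gaussian prior on an auxiliary network that cancels the effect of the weight perturbations. For centred activations with a Lipschitz derivative, this gives a bound that is logarithmic in the width and polynomial in the depth and in the product of the spectral norms. When the width and the squared norm of the input are of order $d$, it gives the sample complexity $R^2d^{1+1/s}$ for activations of any Hölder smoothness $s>1$. A lower bound with three layers shows that the exponent $1+1/s$ is exact.

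## 1. Introduction

Neural networks often generalize from fewer observations than they have parameters. One proposed explanation is that training moves the weights only a little (Nagarajan and Kolter, 2019). This leads to the class of networks whose matrices have bounded spectral norms and lie within Frobenius distance $R$ of their initial values.

With one hidden layer, the sample complexity of this class is at most polylogarithmic in the width (Magen and Shamir, 2023; Daniely and Granot, 2024). Deeper networks are less well understood. For width $D$, inputs of norm $B$ and fixed depth, the bound of Bartlett et al. (2017) is of order $DB^2R^2$. When $D$ and $B^2$ are at most $d$, Daniely and Granot (2019) improved it from $d^2R^2$ to $dR^2$ for a family of analytic activations. Both bounds are linear in the width. Daniely and Granot (2024, Section 6) raise two questions. Do the results for one hidden layer extend to deeper networks? Does the bound $dR^2$ hold for activations outside that family, as they expect?

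We approach these questions by the method of Tinsi and Dalalyan (2021). Given a family of predictors $F_\theta$, a prior $\pi$ and a temperature $\beta$, they start from an aggregate $\hat f_n$ satisfying

$$
\mathbf E\|\hat f_n-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\le C_{\mathsf{PB}}\inf_p\Big\{\int\|F_\theta-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\,p(d\theta)+\frac\beta n D_{\mathsf{KL}}(p\|\pi)\Big\}.\tag{1}
$$

They take $\pi$ Gaussian and evaluate the right-hand side at a Gaussian $p$ centred at the weights of an oracle network. The divergence then involves only Frobenius norms. The price is the error caused by the perturbation, and in a deep network this error grows with the width.

Our observation is that $F_\theta$ need not have the architecture of the oracle. The fluctuations of a perturbed network are free of the width in every fixed direction. The width enters through the bias and through the norm of the hidden vectors, and a suitable auxiliary network controls both. We obtain two results.

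- If $\sigma(0)=0$ and $\sigma'$ is Lipschitz, the width enters only through its logarithm, at every depth (Theorem 4). For tanh or ELU networks with $B=1$ and fixed depth, the sample complexity at accuracy $\varepsilon$ drops from $\tilde O(DR^2/\varepsilon^2)$ to $\tilde O(R^2/\varepsilon^2)$. This answers the first question for smooth activations.
- If $D$ and $B^2$ are at most $d$ and $\sigma$ has smoothness $s>1$, the sample complexity is $\tilde O(R^2d^{1+1/s}/\varepsilon^2)$, and this exponent is attained (Theorem 5). Hence no finite amount of smoothness guarantees the bound $dR^2$. For ELU, the correct power of $d$ is $3/2$.

Section 2 introduces the framework. Section 3 contains the oracle inequalities, and Section 4 applies them to regression and to Lipschitz losses. Section 5 presents the lower bound. Section 6 derives the worst-case bounds and compares them with earlier work, and Section 7 concludes. All proofs are in the appendix.

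## 2. Preliminaries and notation

### 2.1. General framework

We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_{\mathsf{op}}$ and $\|\cdot\|_{\mathsf F}$ for the spectral and Frobenius norms. The input space is $\mathcal X=\{x\in\mathbb R^{D_0}:\|x\|\le B\}$, and $\mu$ is a probability measure on $\mathcal X$. For a class $\mathcal F$ of real functions on $\mathcal X$, let $\mathcal H(u)$ be the supremum over $\mu$ of the logarithm of its covering number at radius $u$ in $\mathbb L_2(\mu)$.

The questions above concern the uniform deviation

$$
\Delta_n(\mathcal F)=\sup_{\ell,\mathbf P}\ \mathbf E\sup_{f\in\mathcal F}\Big\{\mathbf E\,\ell(f(X),Y)-\frac1n\sum_{i=1}^n\ell(f(X_i),Y_i)\Big\},\qquad n\ge2.
$$

Here the pairs $(X_i,Y_i)$ are iid with law $\mathbf P$, and $\ell$ ranges over losses with values in $[0,1]$ that are 1-Lipschitz in their first argument. The sample complexity at accuracy $\varepsilon$ is the smallest $n$ from which $\Delta_n\le\varepsilon$.

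### 2.2. Deep neural networks

A network of depth $L\ge2$ with matrices $W_l\in\mathbb R^{D_l\times D_{l-1}}$, where $D_L=1$, computes

$$
z_1=W_1x,\qquad z_{l+1}=W_{l+1}\sigma(z_l),\qquad f_W(x)=z_L.
$$

The activation $\sigma$ acts coordinatewise. Fix $S\ge1$ and reference matrices with $\|W_l^0\|_{\mathsf{op}}\le S$. Our class is

$$
\mathcal F=\big\{f_W:\ \|W_l\|_{\mathsf{op}}\le S,\ \ \|W_l-W_l^0\|_{\mathsf F}\le R\ \text{ for all } l\big\}.
$$

We put $D=\max_{l\ge1}D_l$ and $\Lambda=S^L$.

**Assumption ($\sigma$-$s$).** Let $s>1$, $M>0$ and $r=\lceil s\rceil-1$. The function $\sigma$ is $r$ times differentiable, $|\sigma'|\le1$, and $|\sigma^{(r)}(u)-\sigma^{(r)}(v)|\le M|u-v|^{s-r}$ for all $u,v$.

ELU and softsign satisfy this assumption with $s=2$. The logistic, softplus and tanh functions satisfy it for every $s$.

### 2.3. Gaussian prior on a padded network

A *padded network* of radius $A$ is a finite list of nodes. Node $i$ forms a vector $v_i$, which is a prescribed measurable function of $x$ and of the outputs of earlier nodes. It returns

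$$
\Theta_i\begin{bmatrix}v_i\\ \sqrt{A^2-\|v_i\|^2}\end{bmatrix}.
$$

The parameter is the list of matrices $\theta=(\Theta_i)$. The last node is scalar, and $F_\theta(x)$ is its output truncated to $[-V,V]$, where $V=\sup_{f\in\mathcal F,\,x\in\mathcal X}|f(x)|$. We set $F_\theta(x)=0$ if some $\|v_i\|$ exceeds $A$. The extra coordinate makes the noise created by a Gaussian perturbation of $\Theta_i$ independent of the earlier nodes.

The prior is $\pi=\mathcal N(\theta^0,\tau^2\mathbf I)$, with $\theta^0$ determined by the reference matrices. We say that $\mathcal F$ is *randomized with accuracy $\varepsilon$ at cost $K$* if a padded network and such a prior have the following property. For every $f\in\mathcal F$, some $p=\mathcal N(\theta_f,\tau^2\mathbf I)$ satisfies

$$
D_{\mathsf{KL}}(p\|\pi)\le K,\qquad \sup_{x\in\mathcal X}\int\big(F_\theta(x)-f(x)\big)^2p(d\theta)\le\varepsilon^2.\tag{2}
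$$

## 3. Oracle inequalities for deep networks and Gaussian prior

The main step is to bound the cost of randomization.

**Proposition 1.** *Let Assumption ($\sigma$-$s$) hold.*

*i) Suppose that $s\le2$ and $\sigma(0)=0$. For $0<\varepsilon\le\Lambda B$, the class $\mathcal F$ is randomized with accuracy $\varepsilon$ at cost*

$$
K_1(\varepsilon)=C_sL^6\Lambda^6R^2B^2\Big\{\frac1{\varepsilon^2}+\Gamma\Big(\frac{ML\Lambda B}{\varepsilon}\Big)^{2/(s-1)}\Big\},\qquad \Gamma=2\log\frac{20LD\Lambda^2B}{\varepsilon},
$$

*where $C_s$ depends only on $s$.*

*ii) Suppose that $D\le d$ and $B^2\le d$. For $0<\varepsilon\le\sqrt d$, the class $\mathcal F$ is randomized with accuracy $\varepsilon$ at cost*

$$
K_2(\varepsilon)=CR^2d\,\Big\{\frac1{\varepsilon^2}+\Big(\frac{\sqrt d}{\varepsilon}\Big)^{2/s}\Big\},
$$

*where $C$ depends only on $\sigma$, $s$, $L$ and $S$.*

The two claims use different auxiliary networks. In the first, the linear part of $\sigma$ is absorbed into skip connections. What remains of $\sigma$ is flat at the origin, so neurons at the noise level can be switched off at little cost. In the second, each node receives several independent copies of the previous layer. It combines them so that all terms of the bias of order lower than $s$ cancel.

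**Theorem 2.** *Suppose that $\mathcal F$ is randomized with accuracy $\varepsilon$ at cost $K$. Every aggregate satisfying (1) for the corresponding family and prior obeys*

$$
\Big(C_{\mathsf{PB}}^{-1}\,\mathbf E\|\hat f_n-f_{\mathbf P}\|^2_{\mathbb L_2(\mu)}\Big)^{1/2}\le\inf_{f\in\mathcal F}\|f-f_{\mathbf P}\|_{\mathbb L_2(\mu)}+\Big(\varepsilon^2+\frac{\beta K}{n}\Big)^{1/2}.\tag{3}
$$

*Moreover, $\mathcal H(4\varepsilon)\le2K+1$.*

The second claim concerns the original networks only. It allows the analysis of the aggregate to be used for any learning algorithm with values in $\mathcal F$.

## 4. Examples of application

### 4.1. Fixed design regression

Let $Y_i=f_{\mathbf P}(x_i)+\zeta_i$ with iid $\mathcal N(0,\varsigma^2)$ errors, and let $\mu$ be the empirical measure of the design. Consider the Gibbs posterior proportional to $\exp\{-\beta^{-1}\sum_i(Y_i-F_\theta(x_i))^2\}\,\pi(d\theta)$. For $\beta\ge4\varsigma^2$, the posterior mean of $F_\theta$ satisfies (1) with $C_{\mathsf{PB}}=1$ (Leung and Barron, 2006; Dalalyan and Tsybakov, 2008).

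In case i) with $s=2$, put $Q=L^6\Lambda^6R^2B^2(1+ML\Lambda B)^2$ and take $\varepsilon^4=\beta Q/n$. The square of the last term in (3) is then of order at most $\Gamma\sqrt{\beta Q/n}$. In case ii), it is of order at most

$$
\varepsilon^2=R\sqrt{\beta d/n}+d\,(\beta R^2/n)^{s/(s+1)}.
$$

Both statements apply once $n$ is large enough for $\varepsilon$ to lie in the range of Proposition 1.

### 4.2. Lipschitz losses

Symmetrization and Dudley's entropy integral (see Bartlett et al., 2017, Lemma A.5) give, for a universal constant $C$,

$$
\Delta_n(\mathcal F)\le C\inf_{0<a\le1}\Big\{a+\frac1{\sqrt n}\int_a^1\sqrt{\mathcal H(u)}\,du\Big\}.\tag{4}
$$

Together with Theorem 2, this turns Proposition 1 into bounds on the sample complexity.

## 5. Lower bounds

To see whether the cost $K_2$ can be reduced, we consider activations whose smoothness is exactly $s$.

**Assumption ($\sigma$-sing).** There are $c_\sigma\ne0$, $\gamma>0$ and a polynomial $P$ of degree at most $\lfloor s\rfloor$ such that $\sigma(z)=P(z)+c_\sigma z_+^s+O(|z|^{s+\gamma})$ as $z\to0$.

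ELU satisfies this with $s=2$, $P(z)=z+z^2/2$ and $c_\sigma=-1/2$. Softsign satisfies it with $s=2$, $P(z)=z+z^2$ and $c_\sigma=-2$. For general $s>1$, a small multiple of $z_+^s(1+z^2)^{-s/2}$ satisfies both assumptions.

**Theorem 3.** *Let Assumptions ($\sigma$-$s$) and ($\sigma$-sing) hold, and let $\kappa>0$. Take $L=3$, $S=1$ and $R\ge1$. For every $d\ge d_0(\sigma,\kappa)$, there are reference matrices of width at most $d$ and at least*

$$
d^{-\kappa}\min\{R^2d^{1+1/s},\,d^2\}
$$

*points of $[-1,1]^d$ with the following property. For every assignment of signs $y_x$ to these points, some $f\in\mathcal F$ satisfies $y_xf(x)\ge1$ at all of them.*

The proof stores a locally decodable encoding of the signs in the first layer, at amplitude $\eta$ per neuron. The singularity of $\sigma$ lets the second layer decode it with amplitude $\eta^s$ per neuron. The resulting signal $\sqrt d\,\eta^s$ is the same quantity that bounds the bias in the proof of Proposition 1 ii).

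## 6. Worst-case bounds

### 6.1. Networks of arbitrary width

**Theorem 4.** *Let Assumption ($\sigma$-$s$) hold with $\sigma(0)=0$, and put $N_0=2nLD\Lambda(1+B)$. If $s=2$, then for a universal constant $C$,*

$$
\Delta_n(\mathcal F)\le C\big\{1+L^3\Lambda^3RB(1+ML\Lambda B)\big\}\frac{\log^{3/2}N_0}{\sqrt n}.
$$

*If $1<s<2$, then $\Delta_n(\mathcal F)\le C'(\log N_0/n)^{(s-1)/2}$, where $C'$ depends only on $s,M,L,S,R$ and $B$.*

The reference matrices are arbitrary, all layers may move, and the input dimension plays no role. We have not optimized the powers of $L$ and $\Lambda$.

### 6.2. Width and squared input norm of the same order

**Theorem 5.** *Let Assumption ($\sigma$-$s$) hold, and let $D\le d$, $B=\sqrt d$ and $R\ge1$. Then*

$$
\Delta_n(\mathcal F)\le C\sqrt{\frac{R^2d^{1+1/s}}n}+C\sqrt{\frac{R^2d}n}\,\log n,
$$

*where $C$ depends only on $\sigma,s,L$ and $S$. Suppose in addition that Assumption ($\sigma$-sing) holds and that $R^2\le d^{1-1/s}$. For every $\kappa>0$ and $d\ge d_0(\sigma,\kappa)$, there is such a class with $L=3$ and $S=1$ for which*

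$$
\Delta_n(\mathcal F)\ge\frac14\min\Big\{1,\sqrt{\frac{R^2d^{1+1/s-\kappa}}n}\Big\}.
$$

The restriction on $R$ says that $R^2d^{1+1/s}$ does not exceed the order $d^2$ of the number of parameters. If all derivatives of $\sigma$ are bounded, the upper bound gives $R^2d^{1+\kappa}$ for every $\kappa>0$, without analyticity.

### 6.3. Related work on norm-based bounds

Gaussian perturbations of deep networks were analysed by Neyshabur et al. (2018). They bound the perturbation of each layer in norm, which costs a factor $D$. Bartlett et al. (2017) allow reference matrices but use the $(2,1)$-norm, and passing to the Frobenius norm costs the same factor. Lemire Paquin et al. (2026) use smoothness to derandomize PAC-Bayes bounds.

The closest work is that of Daniely and Granot (2019). From them we borrow two ideas: measuring the noise one direction at a time, and feeding independent copies of a layer into the next one. Their estimators are exactly unbiased and rely on a convergent Taylor series. For activations such as ELU, the known bounds left a gap between $dR^2$ and $d^2R^2$, which Theorem 5 closes at the level of exponents.

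For one hidden layer, Magen and Shamir (2023) proved a size-independent bound for smooth activations, and Daniely and Granot (2024) a polylogarithmic one for Lipschitz activations; see also Lei and Xie (2026). In particular, the lower bound of Theorem 5 cannot hold with $L=2$. Vardi et al. (2022) first showed that smoothness can remove the width from spectral-norm bounds. The size-independent bounds for deep networks of Golowich et al. (2018), Magen and Shamir (2023) and arXiv:2612.08890 constrain the Frobenius norms of the matrices themselves. For a standard initialization, those norms are of order $\sqrt D$.

Several tools are classical: thresholding at the noise level (Donoho and Johnstone, 1994), the generalized jackknife (Schucany et al., 1971), and local decoding of Reed–Muller codes (see Yekhanin, 2012). A link between locally decodable codes and the failure of uniform convergence appears in Briët et al. (2017).

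## 7. Conclusion and outlook

A Gaussian prior on a suitable auxiliary network removes the polynomial dependence on the width for smooth deep networks near their initialization. When the width matches the squared norm of the input, it identifies the exact exponent $1+1/s$.

Some questions remain. Theorem 4 retains a logarithm of the width, and we do not claim that its exponent for $s<2$ or its dependence on $B$ is optimal. Theorem 3 loses a factor $d^\kappa$ and uses structured reference matrices, so random initializations might behave better. Finally, we have not considered the cost of computing the aggregate.

## Appendix A. Proofs

### A.1. Some useful lemmas

If $Z$ is a real $\nu$-Lipschitz function of a standard Gaussian vector, then (Boucheron et al., 2013, Theorems 3.20 and 5.6)

$$
\operatorname{Var}Z\le\nu^2,\qquad \mathbf P(|Z-\mathbf EZ|>t)\le2e^{-t^2/(2\nu^2)}.\tag{5}
$$

**Lemma 6.** *In a padded network, let $\pi$ and $p$ have covariance $\tau^2\mathbf I$ and be centred at $([P_i^0,0])_i$ and $([P_i,0])_i$, respectively. Then*

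$$
D_{\mathsf{KL}}(p\|\pi)=\frac1{2\tau^2}\sum_i\|P_i-P_i^0\|_{\mathsf F}^2.
$$

*Fix $x$ and put $\eta=\tau A$. Consider the process $\hat z_i=P_i\hat v_i+\eta\xi_i$, where the $\xi_i$ are independent standard Gaussian vectors and $\hat v_i$ is formed from $x$ and the earlier outputs as $v_i$ is. If $\hat z$ denotes its last output, then for every $f\in\mathcal F$,*

$$
\int(F_\theta(x)-f(x))^2p(d\theta)\le\mathbf E(\hat z-f(x))^2+f(x)^2\,\mathbf P\big(\max_i\|\hat v_i\|>A\big).
$$

*Proof.* The first claim is the formula for the divergence between two Gaussians with equal covariances. Under $p$, we have $\Theta_i=[P_i,0]+\tau G_i$, where the $G_i$ are independent with standard Gaussian entries. As long as the computation has not stopped, $G_i$ multiplies a vector of norm exactly $A$ that depends only on the earlier matrices. Conditionally on those matrices, the product has law $\mathcal N(0,A^2\mathbf I)$. Hence, before truncation, $F_\theta(x)$ has the law of $\hat z\,\mathbf 1\{\max_i\|\hat v_i\|\le A\}$. Truncation to $[-V,V]$ cannot increase the distance to $f(x)$. ∎

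**Lemma 7.** *Let Assumption ($\sigma$-$s$) hold. Let $\alpha_1,\dots,\alpha_r$ solve the Vandermonde system $\sum_j\alpha_jj^{-i}=\mathbf 1\{i=0\}$ for $0\le i<r$. Let $\zeta_1,\dots,\zeta_r$ be iid centred real variables with $\mathbf E|\zeta_1|^s<\infty$, and let $\bar\zeta_j$ be the average of the first $j$. Then, for every $m\in\mathbb R$,*

$$
\Big|\sum_{j=1}^r\alpha_j\,\mathbf E\sigma(m+\bar\zeta_j)-\sigma(m)\Big|\le M\,\mathbf E|\zeta_1|^s\sum_{j=1}^r|\alpha_j|.
$$

*Proof.* Expand $\sigma$ at $m$ to order $r$. The remainder is at most $M|\bar\zeta_j|^s$, and $\mathbf E|\bar\zeta_j|^s\le\mathbf E|\zeta_1|^s$ by convexity. The linear term has mean zero. The cumulant of order $k$ of $\bar\zeta_j$ is $j^{1-k}$ times that of $\zeta_1$, and the first cumulant vanishes. Therefore, for $2\le k\le r$, the moment $\mathbf E\bar\zeta_j^k$ is a linear combination of $j^{-1},\dots,j^{-(k-1)}$ with coefficients free of $j$. The weights $\alpha_j$ annihilate these terms. ∎

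### A.2. Proof of Proposition 1, claim i)

**The auxiliary network.** Put $c_0=\sigma'(0)$ and $\rho(z)=\sigma(z)-c_0z$, so that $|\rho(z)|\le\min\{2|z|,M|z|^s\}$. Choose

$$
\nu=\min\Big\{\frac\varepsilon4,\ \frac1{\sqrt{8\Gamma}}\Big(\frac{\varepsilon}{40eML\Lambda B}\Big)^{1/(s-1)}\Big\},\qquad T=\nu\sqrt{8\Gamma},
$$

and

$$
\eta=\frac{\nu}{10\Lambda\sqrt L},\qquad A=8\sqrt L\,\Lambda B,\qquad \tau=\eta/A.
$$

Then $\nu\le T$ and

$$
\lambda_0:=10MT^{s-1}\le\frac{\varepsilon}{4eL\Lambda B}\le\frac1L.\tag{6}
$$

Define $\rho_T(z)=\rho(z)\chi(z)$ with $\chi(z)=\min\{1,(|z|/T-1)_+\}$. This function vanishes on $[-T,T]$ and equals $\rho$ outside $[-2T,2T]$. Almost everywhere,

$$
c_0+\rho_T'=(1-\chi)c_0+\chi\sigma'+\rho\chi',\qquad |\rho\chi'|\le M(2T)^s/T\le1/L.
$$

Consequently, $|c_0+\rho_T'|\le1+1/L$ and $|\rho_T'|\le3$.

The padded network has $L$ nodes. The vector $v_l$ is the concatenation of $x$ and of the images under $\rho_T$ of the outputs of nodes $1,\dots,l-1$. Given $f_W\in\mathcal F$, take

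$$
P_l=[P_{l,0},\dots,P_{l,l-1}],\qquad P_{l,k}=c_0^{\,l-1-k}W_l\cdots W_{k+1},
$$

and define $P_l^0$ in the same way from the reference matrices. Telescoping gives $\|P_{l,k}-P^0_{l,k}\|_{\mathsf F}\le L\Lambda R$. There are at most $L^2$ blocks, so Lemma 6 yields

$$
D_{\mathsf{KL}}(p\|\pi)\le\frac{L^4\Lambda^2R^2}{2\tau^2}=\frac{3200L^6\Lambda^6R^2B^2}{\nu^2}\le K_1(\varepsilon).
$$

**Fluctuations.** Fix $x$. The process of Lemma 6 can be written as

$$
\hat z_l=y_l+\eta\xi_l,\qquad y_1=W_1x,\qquad y_{l+1}=W_{l+1}\big(c_0y_l+\rho_T(y_l+\eta\xi_l)\big).
$$

Let $y_l'$ correspond to another noise sequence $\xi'$. The bounds on $\rho_T'$ give

$$
\|y_{l+1}-y'_{l+1}\|\le S\big\{(1+1/L)\|y_l-y_l'\|+3\eta\|\xi_l-\xi_l'\|\big\}.
$$

Iterating and applying the Cauchy–Schwarz inequality, we find that $\hat z_l$ is a Lipschitz function of $\xi$ with constant at most $(3e+1)\Lambda\sqrt L\,\eta\le\nu$.

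Let $m_l=\mathbf E\hat z_l=\mathbf Ey_l$. By (5), every coordinate $\zeta$ of $\hat z_l-m_l$ satisfies

$$
\mathbf E\zeta^2\le\nu^2,\qquad \mathbf P(|\zeta|>T/2)\le2e^{-\Gamma}.\tag{7}
$$

**Bias.** We have $m_{l+1}=W_{l+1}(\sigma(m_l)+e_l)$, where $e_l=\mathbf E\rho_T(\hat z_l)-\rho(m_l)$. Consider one coordinate $m+\zeta$ of $\hat z_l$, with mean $m$.

Suppose first that $|m|>T/2$. We have $\sup|\rho_T-\rho|\le4MT^s$. Since $\zeta$ is centred, $|\mathbf E\rho(m+\zeta)-\rho(m)|\le M\,\mathbf E|\zeta|^s\le MT^s$. The corresponding coordinate of $e_l$ is thus at most $5MT^s\le\lambda_0|m|$ in absolute value.

Suppose next that $|m|\le T/2$. Then $|\rho(m)|\le\lambda_0|m|$ and $|\rho_T(m+\zeta)|\le4|\zeta|\mathbf 1\{|\zeta|>T/2\}$. By (7) and the Cauchy–Schwarz inequality, the last variable has mean at most $6\nu e^{-\Gamma/2}$.

The two cases give

$$
\|e_l\|\le\lambda_0\|m_l\|+\lambda_1,\qquad \lambda_1=6\nu\sqrt D\,e^{-\Gamma/2}.
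$$

Put $b_l=\|m_l-z_l\|$, where $z_l$ is computed by $f_W$. Since $\|z_l\|\le S^lB$, we have $b_1=0$ and

$$
b_{l+1}\le S\big\{(1+1/L)b_l+\lambda_0S^lB+\lambda_1\big\}.
$$

It follows that $b_l\le eL\Lambda(\lambda_0B+\lambda_1)$. By (6), $eL\Lambda\lambda_0B\le\varepsilon/4$. By the definition of $\Gamma$, $eL\Lambda\lambda_1\le\nu\le\varepsilon/4$. Hence $b_l\le\varepsilon/2$ and $\|m_l\|\le2\Lambda B$ for all $l$.

**Norms of the hidden vectors.** By (7), outside an event of probability $2LDe^{-\Gamma}$, all coordinates of all the vectors $\hat z_l-m_l$ are at most $T/2$ in absolute value. In that case $\rho_T(m+\zeta)$ vanishes if $|m|\le T/2$, and is at most $4|m|$ in absolute value otherwise. Thus $\|\rho_T(\hat z_l)\|\le8\Lambda B$, and $\|\hat v_l\|\le A$ for all $l$. Lemma 6 now gives

$$
\int(F_\theta(x)-f_W(x))^2p(d\theta)\le b_L^2+\nu^2+2\Lambda^2B^2LDe^{-\Gamma}\le\frac{\varepsilon^2}4+\frac{\varepsilon^2}{16}+\frac{\varepsilon^2}{200}\le\varepsilon^2.\qquad∎
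$$

### A.3. Proof of Proposition 1, claim ii)

In this proof, constants depend only on $\sigma,s,L$ and $S$. Let $\eta\in(0,1]$.

The nodes form a tree whose root has level $L$, and each node of level $l>1$ has $r$ children of level $l-1$. A node of level 1 uses $v=x$. Any other node uses

$$
v=\sum_{j=1}^r\alpha_j\,\sigma(\bar z_j),
$$

where $\bar z_j$ is the average of the outputs of its first $j$ children and the $\alpha_j$ are those of Lemma 7. At every node of level $l$, take $P=W_l$ and $P^0=W_l^0$. The number of nodes is at most $Lr^L$.

Fix $x$ and consider the process of Lemma 6. The outputs of the children of a node are iid. By induction on the level, all outputs and all vectors $\hat v$ are $C\eta$-Lipschitz functions of $\xi$. By (5), every centred coordinate $\zeta$ of an output satisfies $\mathbf E|\zeta|^s\le C\eta^s$.

Let $m_l$ be the mean of an output of level $l$. Applied to each coordinate, Lemma 7 gives $\|\mathbf E\hat v-\sigma(m_l)\|\le C\sqrt d\,\eta^s$ at the nodes of level $l+1$. Therefore $m_1=z_1$ and

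$$
\|m_{l+1}-z_{l+1}\|\le S\|m_l-z_l\|+C\sqrt d\,\eta^s.
$$

This yields $\|m_l-z_l\|\le C\sqrt d\,\eta^s$ for all $l$.

Since $\|\sigma(z)\|\le\|z\|+|\sigma(0)|\sqrt d$, we have $\|z_l\|\le C\sqrt d$. At every node of level greater than 1, it follows that $\mathbf E\|\hat v\|^2\le\|\mathbf E\hat v\|^2+Cd\eta^2\le Cd$. Take $A=C'\sqrt d$ with $C'\ge1$ large enough. Applying (5) to $\|\hat v\|$ gives $\mathbf P(\max\|\hat v\|>A)\le Ce^{-d/\eta^2}$.

With $\tau=\eta/A$, Lemma 6 and the inequality $de^{-d/\eta^2}\le\eta^2$ give

$$
D_{\mathsf{KL}}(p\|\pi)\le\frac{CR^2d}{\eta^2},\qquad \int(F_\theta(x)-f_W(x))^2p(d\theta)\le C(\eta^2+d\eta^{2s}).
$$

To conclude, take $\eta=c\min\{\varepsilon,(\varepsilon/\sqrt d)^{1/s}\}$ with $c\le1$ small enough. ∎

### A.4. Proof of Theorem 2

Fix $f\in\mathcal F$ and take $p$ as in (2). By Minkowski's inequality, the integral in (1) is at most $(\|f-f_{\mathbf P}\|_{\mathbb L_2(\mu)}+\varepsilon)^2$. The triangle inequality in $\mathbb R^2$ then gives (3).

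For the second claim, let $E_f=\{\theta:\|F_\theta-f\|_{\mathbb L_2(\mu)}\le2\varepsilon\}$. Markov's inequality gives $p(E_f)\ge3/4$. By the data processing inequality,

$$
K\ge D_{\mathsf{KL}}(p\|\pi)\ge\tfrac34\log\frac1{\pi(E_f)}-\log2,
$$

so $\pi(E_f)\ge e^{-2K-1}$. Functions at mutual distances greater than $4\varepsilon$ have disjoint sets $E_f$, so there are at most $e^{2K+1}$ of them. A maximal family of such functions is a cover of radius $4\varepsilon$. ∎

### A.5. Proof of Theorem 3

**Step 0: parameters.** Put $k=\lfloor s\rfloor+1$ and $s'=\min\{s,2\}$. Let $m$ be a large integer depending on $\sigma$ and $\kappa$. Constants may depend on $\sigma$ and $m$, and $d$ is taken sufficiently large. Let $q$ be the largest power of two with $16kq^{m+1}\le d$, and let $n_0$ be the power of two in $(d/4,d/2]$. Put $N=q^m$ and $n_1=(q-1)N$. Then $qN\ge cd$ and $4n_1\le n_0$.

For small constants $c_1,c_2\le1$ chosen below, define $\delta$, $\omega$ and $\eta$ by

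$$
\delta=c_1q^{-1/(k-s)},\qquad \omega=\frac{c_2\eta}q,\qquad 2^{-k-1}|c_\sigma|\sqrt{N/q}\,(\omega\delta)^s=1.\tag{8}
$$

Then $\eta\le Cq^{e_0}d^{-1/(2s)}$, where $e_0=1+1/(k-s)+1/s$. Since $q\le d^{1/(m+1)}$, we can choose $m$ so large that $(2e_0+1)/(m+1)<\kappa$ and, as $d\to\infty$,

$$
\eta\sqrt{\log d}\to0,\qquad q^{1+s}\delta^{-s}\eta^\gamma\to0,\qquad q^2\delta^{-1}\eta^{s'-1}\to0.\tag{9}
$$

**Step 1: the code.** Let $\mathbb G=\mathbb F_q^m$, and let $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace. Put $\chi_u(w)=(-1)^{\operatorname{Tr}\langle u,w\rangle}$. The matrix $H=(\chi_u(w)/\sqrt N)_{u,w}$ is symmetric and orthogonal, and

$$
H\operatorname{diag}(\chi_u)H\phi=\phi(\cdot+u)\qquad\text{for all }\phi:\mathbb G\to\mathbb R.\tag{10}
$$

Let $I=E^m$, where $E\subset\mathbb F_q$ has $\lfloor q/(2m)\rfloor$ elements, so that $|I|\ge cN$. Given $y\in\{\pm1\}^I$, interpolation provides a polynomial $g_y$ of total degree at most $q/2$ with $(-1)^{\operatorname{Tr}g_y(u)}=y_u$ on $I$. For any polynomial $g$ of degree at most 3, define

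$$
\phi_t(v)=(-1)^{\operatorname{Tr}(g_y(v)+tg(v))},\qquad t\in\mathbb F_q^*,\ v\in\mathbb G.
$$

A univariate polynomial of degree at most $q-2$ sums to zero over $\mathbb F_q$. Applying this to $t\mapsto g_y(u+tv)+tg(u+tv)$ gives

$$
\prod_{t\ne0}\phi_t(u+tv)=y_u\qquad\text{for all }u\in I,\ v\in\mathbb G.\tag{11}
$$

Now draw $g$ uniformly at random. Its values at any four distinct points are independent and uniform. Hence the vector $\phi=(\phi_t(v))_{t,v}\in\{\pm1\}^{n_1}$ satisfies $\mathbf E\phi\phi^\top=\mathbf I$, and each coordinate of $\hat\phi_t=H\phi_t$ has fourth moment at most 3. With probability at least $1/2$,

$$
\sum_{t,w}\hat\phi_t(w)^4\le6n_1.\tag{12}
$$

Conditionally on (12), we therefore have $\mathbf E\phi\phi^\top\preceq2\mathbf I$.

Let $J=\min\{\lfloor R^2/\eta^2\rfloor,n_0\}$, and fix messages $y^1,\dots,y^J\in\{\pm1\}^I$. Draw their codewords $\phi^1,\dots,\phi^J$ independently, each conditioned on (12). The matrices $\phi^a\phi^{a\top}$ have norm $n_1\le d$, and the mean of their sum has norm at most $2J\le d$. By the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1), the norm of the sum exceeds $t\ge ed$ with probability at most $n_1(ed/t)^{t/n_1}$. This is less than one for $t=e^2d\log d$. We may thus fix codewords that satisfy (11), (12) and

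$$
\Big\|\sum_{a=1}^J\phi^a\phi^{a\top}\Big\|_{\mathsf{op}}\le Cd\log d.\tag{13}
$$

**Step 2: the first layer.** By Assumption ($\sigma$-sing), $\sigma$ is not affine near zero. Choose $b_+,b_-,b_*\in[-1/2,1/2]$ such that

$$
\lambda:=2(\sigma'(b_+)-\sigma'(b_-))\ne0,\qquad \sigma(b_*)\ne0.
$$

The first layer has $4n_1$ neurons indexed by $(t,w,\epsilon,\epsilon')\in\mathbb F_q^*\times\mathbb G\times\{\pm1\}^2$, and $(k+1)qN$ further neurons, which we call constant. Its width is at most $d/2$.

Let $h_1,\dots,h_J\in\{\pm1\}^{n_0}$ be orthogonal. There is one input $x_{a,u}$ for each $a\le J$ and $u\in I$. Its first $n_0$ coordinates are those of $h_a$. It then has one coordinate for each neuron of the first layer, equal to $2b_{\epsilon\chi_u(w)}$ for neuron $(t,w,\epsilon,\epsilon')$ and to $2b_*$ for a constant neuron. Any remaining coordinates are zero. Thus $x_{a,u}\in[-1,1]^d$.

The matrix $W_1^0$ passes to each neuron one half of its own coordinate, so $\|W_1^0\|_{\mathsf{op}}=1/2$. Let $\tilde\phi^a$ have entry $\epsilon'\eta\hat\phi_t^a(w)$ at neuron $(t,w,\epsilon,\epsilon')$ and zero at the constant neurons. Set

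$$
W_1=W_1^0+U,\qquad U=\frac1{n_0}\sum_{a=1}^J\tilde\phi^ah_a^\top,
$$

where $U$ acts on the first $n_0$ coordinates. Then $\|U\|_{\mathsf F}^2=4J\eta^2n_1/n_0\le R^2$. By (13) and (9), $\|U\|_{\mathsf{op}}\le C\eta\sqrt{\log d}\le1/2$. This is the only matrix that depends on the messages.

Fix the input $x_{a,u}$ and drop the index $a$. Summing the outputs of four neurons with signs $\epsilon\epsilon'$ gives

$$
o_t(w):=\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,\sigma\big(b_{\epsilon\chi_u(w)}+\epsilon'\eta\hat\phi_t(w)\big)=\lambda\eta\,\chi_u(w)\hat\phi_t(w)+e_t(w).
$$

Here $|e_t(w)|\le C|\eta\hat\phi_t(w)|^{s'}$. Indeed, the error in linearizing $\sigma$ at $b_\pm$ is $O(|z|^{s'})$ for $|z|\le1$ by smoothness, and at most $2|z|$ for all $z$. By (12), $\sum_{t,w}e_t(w)^2\le C\eta^{2s'}qN$.

For $v\in\mathbb G$, let $T_v\in\{0,\dots,q-1\}$ be the number of $t\ne0$ with $\phi_t(u+tv)=-1$. By (11), $(-1)^{T_v}=y_u$. By (10),

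$$
Z_v:=\sum_{t\ne0}(Ho_t)(tv)=\lambda\eta\,(q-1-2T_v)+e'_v,\qquad \sum_v(e_v')^2\le C\eta^{2s'}q^2N.
$$

We used that $v\mapsto tv$ is a bijection for each $t\ne0$. For the same reason, the linear map from the outputs of the first layer to $(Z_v)_v$ has norm at most $2\sqrt q$. This map does not depend on $u$ or $a$.

**Step 3: the remaining layers.** The second layer has neurons $(v,j,i)$, with $v\in\mathbb G$, $0\le j<q$ and $0\le i\le k$. Their pre-activations are

$$
-\frac{c_2Z_v}{2\lambda q}+\omega\Big(\frac{q-1}2-j+\delta(1-i)\Big)=\omega\big(T_v-j+\delta(1-i)\big)+e_v'',
$$

where $\sum_v(e_v'')^2\le C\eta^{2s'}N$.

The first term on the left comes from a matrix of norm at most $c_2\sqrt{k+1}/|\lambda|$, which is at most $1/2$ for small $c_2$. The second comes from the constant neurons through a diagonal matrix with entries $O(\eta)$. Hence $W_2=W_2^0$ has norm at most one.

The output weight of neuron $(v,j,i)$ is $\operatorname{sign}(c_\sigma)(-1)^{j+i}\binom ki/(2^k\sqrt{qN})$. The vector $W_3=W_3^0$ therefore has norm at most one. The network belongs to $\mathcal F$ and computes

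$$
f(x_{a,u})=\frac{\operatorname{sign}(c_\sigma)}{2^k\sqrt{qN}}\sum_{v,j}(-1)^j\,\Phi\big(\omega(T_v-j)+e_v''\big),\tag{14}
$$

where

$$
\Phi(z)=\sum_{i=0}^k(-1)^i\binom ki\sigma\big(z+\omega\delta(1-i)\big).
$$

The derivative $\Phi'$ is a finite difference of $\sigma'$ of order $k\ge r$ and step $\omega\delta$. Assumption ($\sigma$-$s$) thus gives $|\Phi'|\le C(\omega\delta)^{s-1}$ on the whole line. Removing the $e''_v$ changes the sum in (14) by at most $C(\omega\delta)^{s-1}qN\eta^{s'}$.

A difference of order $k$ annihilates the polynomial $P$. For integers $|t|<q$, Assumption ($\sigma$-sing) therefore gives

$$
\Phi(\omega t)=c_\sigma(\omega\delta)^s\psi(t)+O(\eta^{s+\gamma}),\qquad \psi(t)=\delta^{-s}\sum_{i=0}^k(-1)^i\binom ki\big(t+\delta(1-i)\big)_+^s.
$$

Take $c_1\le1/(2k)$. Then $\psi(0)=1$, and $\psi(t)=0$ for $t\le-1$. For $t\ge1$, we have $|\psi(t)|\le C\delta^{k-s}$, since the $k$th derivative of $z^s$ is bounded on $[1/2,\infty)$. For $c_1$ small enough, it follows that

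$$
\Big|\sum_{j=0}^{q-1}(-1)^j\psi(T_v-j)-y_u\Big|\le\frac14.
$$

The main term of the sum in (14) has size $N|c_\sigma|(\omega\delta)^s$. Relative to it, the two errors above are $O(q^2\delta^{-1}\eta^{s'-1})$ and $O(q^{1+s}\delta^{-s}\eta^\gamma)$. By (9), their total is at most $1/4$ for large $d$. Using (8), we conclude that

$$
y_u^a\,f(x_{a,u})\ge2^{-k-1}|c_\sigma|\sqrt{N/q}\,(\omega\delta)^s=1.
$$

**Step 4: counting.** The number of inputs is

$$
J|I|\ge c\,\min\{R^2d^{1/s}q^{-2e_0},\,d\}\,\frac dq.
$$

By the choice of $m$, this is at least $d^{-\kappa}\min\{R^2d^{1+1/s},d^2\}$ for large $d$. ∎

### A.6. Proofs of Theorems 4 and 5

**Theorem 4.** We have $\mathcal H(u)\le2K_1(u/4)+1$ for $u\le4\Lambda B$. For larger $u$, $\mathcal H(u)=0$, because $|f|\le\Lambda B$ on $\mathcal X$. For $u\ge1/n$, the factor $\Gamma$ is at most $C\log N_0$. If $s=2$, apply (4) with $a=1/n$. If $s<2$, apply it with $a=(\log N_0/n)^{(s-1)/2}$; when this number exceeds one, the claim follows from $\Delta_n\le1$. ∎

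**Theorem 5.** For $u\le1$, Proposition 1 ii) and Theorem 2 give

$$
\sqrt{\mathcal H(u)}\le CR\sqrt d\,\big(u^{-1}+d^{1/(2s)}u^{-1/s}\big).
$$

Since $s>1$, the function $u^{-1/s}$ is integrable at zero. The upper bound follows from (4) with $a=1/n$.

For the lower bound, let $X$ be uniform on the $\mathcal N$ points of Theorem 3, and let $Y$ be an independent uniform sign. Take $\ell(z,y)=(1-y[z])/2$, where $[z]$ is the truncation of $z$ to $[-1,1]$. Every function has expected loss $1/2$.

Put $\Sigma_x=\sum_iY_i\mathbf 1\{X_i=x\}$. Every sign pattern is realized with margin one, so the supremum in the definition of $\Delta_n$ equals $\sum_x|\Sigma_x|/(2n)$. With $\varrho=n/\mathcal N$, we have $\mathbf E\Sigma_x^2=\varrho$ and $\mathbf E\Sigma_x^4\le\varrho+3\varrho^2$. Hölder's inequality gives $\mathbf E|\Sigma_x|\ge\varrho/\sqrt{1+3\varrho}$. Consequently,

$$
\Delta_n(\mathcal F)\ge\frac1{2\sqrt{1+3n/\mathcal N}}\ge\frac14\min\Big\{1,\sqrt{\mathcal N/n}\Big\}.
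$$

Finally, $\mathcal N\ge R^2d^{1+1/s-\kappa}$ when $R^2\le d^{1-1/s}$. ∎
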